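\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\e}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title{Null families and the Ascoli property for function spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gabriyelyan, Greb\'{\i}k, K\k{a}kol and Zdomskyy proved that a paracompact space $X$ of point-countable type is locally compact iff $C_k(X)$, or equivalently $C_k(X,\II)$, is an Ascoli space iff it is a $k_\IR$-space. We give a short self-contained proof. The hard implication is obtained from one explicit sequence of real functions on the function space. The same method shortens the proof that an Ascoli space $C_p(X)$ is $\kappa$-Fr\'echet--Urysohn. It also shows that local compactness follows from the Ascoli property without the assumption of paracompactness.
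\end{abstract}

\maketitle

\section{Introduction}

Function spaces are seldom metrizable, and so one asks which of the following weaker properties they have:
\[
\begin{array}{ccccccc}
\text{metrizable} & \Longrightarrow & \text{Fr\'echet--Urysohn} & \Longrightarrow & k\text{-space} & \Longrightarrow & k_\IR\text{-space}\\[2pt]
 & & \Downarrow & & & & \Downarrow\\[2pt]
 & & \kappa\text{-Fr\'echet--Urysohn} & & \Longrightarrow & & \text{Ascoli}.
\end{array}
\]
This paper concerns the last of them. All spaces are Tychonoff, $\II=[0,1]$ and $\NN=\{1,2,\dots\}$. We write $C_p(X)$ and $C_k(X)$ for the continuous real functions on $X$ with the pointwise and the compact-open topology, and $C_k(X,\II)$ for the subspace of $C_k(X)$ of $\II$-valued functions.

Banakh and Gabriyelyan \cite{BG} call a space $Y$ \emph{Ascoli} if the evaluation map $Y\times\KK\to\IR$ is continuous for each compact $\KK\subseteq C_k(Y)$. Since $\KK$ is compact, this is the same as requiring $\KK$ to be equicontinuous, and we use that form throughout. The space $Y$ is a \emph{$k_\IR$-space} if every real function on $Y$ that is continuous on compact sets is continuous. It is \emph{$\kappa$-Fr\'echet--Urysohn} if every point in the closure of an open set is the limit of a sequence from that set.

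Gabriyelyan, Greb\'{\i}k, K\k{a}kol and Zdomskyy \cite{GGKZ} studied the Ascoli property for both topologies. Our main aim is a simpler proof of their theorem on $C_k(X)$, which is Theorem~\ref{t:Ck} below. The method is easiest to see for $C_p(X)$, so we treat that case first.

A space $X$ has Sakai's \emph{property $(\kappa)$} if for all pairwise disjoint finite sets $F_n\subseteq X$, $n\in\NN$, there are an infinite $J\subseteq\NN$ and open sets $V_n\supseteq F_n$, $n\in J$, such that each point lies in $V_n$ for only finitely many $n\in J$.

\begin{theorem}\label{t:Cp}
For every space $X$ the following are equivalent:
\begin{enumerate}
\item[(i)] $C_p(X)$ is Ascoli;
\item[(ii)] $X$ has property $(\kappa)$;
\item[(iii)] $C_p(X)$ is $\kappa$-Fr\'echet--Urysohn.
\end{enumerate}
\end{theorem}

Sakai \cite{Sak} proved (ii)$\Leftrightarrow$(iii). Theorem 1.1 of \cite{GGKZ} gives (i)$\Rightarrow$(iii) and a partial converse, and Gabriyelyan \cite{G1} proved the converse in general; see also \cite{G2}. Our contribution is a direct proof of (i)$\Rightarrow$(ii), which makes the selection arguments of \cite[Lemmas 2.1 and 2.2]{GGKZ} unnecessary.

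\begin{theorem}\label{t:scat}
\begin{enumerate}
\item[(i)] A \v{C}ech-complete space $X$ with $C_p(X)$ Ascoli is scattered.
\item[(ii)] $C_p(X)$ is Ascoli for every scattered space $X$.
\end{enumerate}
\end{theorem}

With $X$ stratifiable in (ii), this is \cite[Theorem 1.3]{GGKZ}. That hypothesis was removed in \cite{G1} by means of \cite[Corollary 3.8]{Sak}. We follow the same route and include proofs so that nothing has to be quoted.

We turn to the compact-open topology. A space is of \emph{point-countable type} if each point lies in a compact set with a countable base of neighborhoods.

\begin{theorem}[{\cite[Theorem 1.6]{GGKZ}}]\label{t:Ck}
Let $X$ be paracompact and of point-countable type. The following are equivalent:
\begin{enumerate}
\item[(i)] $X$ is locally compact;
\item[(ii)] $X$ is a topological sum of Lindel\"of locally compact spaces;
\item[(iii)] $C_k(X)$ is a $k_\IR$-space;
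\item[(iv)] $C_k(X)$ is Ascoli;
\item[(v)] $C_k(X,\II)$ is a $k_\IR$-space;
\item[(vi)] $C_k(X,\II)$ is Ascoli.
\end{enumerate}
When they hold, $C_k(X)$ and $C_k(X,\II)$ are homeomorphic to products of completely metrizable spaces.
\end{theorem}

The difficulty is to derive (i) from (iv) or (vi). The only proof we know is \cite[Lemma 3.2]{GGKZ}, which develops an idea of Pol \cite{Pol} and the first-countable case in \cite{GKP}. (A necessary condition for $C_k(X)$ to be sequentially Ascoli was given later in \cite[Proposition 5.18]{G2}.) That proof selects non-pseudocompact rings around a compact set $K$ and a locally finite open family in each ring. From these it builds a double sequence of functions and a double sequence of their neighborhoods. Two separate estimates show that a compact set meets only finitely many of the neighborhoods, and a criterion from \cite{GKP} finishes the argument.

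We keep Pol's idea of a doubly indexed set of points accumulating at $K$, and dispense with the rest. In its place we apply the definition of an Ascoli space to the functions
\[
f\longmapsto\min\bigl\{\operatorname{dist}(f(x_{n,i}),f(K)),\ n\cdot\operatorname{dist}(f(y_i),f(K))\bigr\},\qquad n,i\in\NN .
\]
A single estimate shows that they tend to zero uniformly on compact sets, and a single test function shows that they are not equicontinuous. The argument is the same for $C_k(X)$ and $C_k(X,\II)$. Apart from elementary facts, our proof of Theorem~\ref{t:Ck} quotes only two textbook theorems on paracompactness.

In \cite{GGKZ} paracompactness is what turns local pseudocompactness into local compactness. One more family of distance functions shows that it is not needed for this implication. We have not seen the following statement elsewhere.

\begin{theorem}\label{t:nopara}
If $X$ is of point-countable type and $C_k(X)$ or $C_k(X,\II)$ is Ascoli, then $X$ is locally compact.
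\end{theorem}

The converse fails, since $C_k(\omega_1)$ is not Ascoli \cite{GGKZ2}. From Section~\ref{s:Cp}, only Lemmas~\ref{l:null} and~\ref{l:suff} are used in Section~\ref{s:Ck}.

\section{Ascoli spaces $C_p(X)$}\label{s:Cp}

Call a family $(\phi_t)_{t\in T}$ of continuous real functions on a space $Y$ \emph{null} if, for each compact $C\subseteq Y$ and each $\e>0$, all but finitely many $\phi_t$ satisfy $|\phi_t|<\e$ on $C$.

\begin{lemma}\label{l:null}
Let $Y$ be Ascoli and let $(\phi_t)_{t\in T}$ be a null family of functions vanishing at $y_0\in Y$. Then $y_0$ has a neighborhood on which $|\phi_t|<1$ for all $t$.
\end{lemma}

\begin{proof}
Each neighborhood of $0$ in $C_k(Y)$ contains all but finitely many $\phi_t$. So $\{0\}\cup\{\phi_t:t\in T\}$ is compact, and hence equicontinuous at $y_0$.
\end{proof}

The two cases of the next lemma are due to Noble \cite{Nob1} and Gabriyelyan \cite{G1}.

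\begin{lemma}\label{l:suff}
Every $k_\IR$-space and every $\kappa$-Fr\'echet--Urysohn space is Ascoli.
\end{lemma}

\begin{proof}
Given a compact $\KK\subseteq C_k(Y)$ and $y_0\in Y$, put
\[
\sigma(y)=\sup_{\phi\in\KK}|\phi(y)-\phi(y_0)|<\infty .
\]
We must show that $\sigma$ is continuous at $y_0$. For compact $S\subseteq Y$ the restrictions of the members of $\KK$ form a norm-compact, hence equicontinuous, subset of $C(S)$. Thus $\sigma$ is continuous on $S$, which settles the case of a $k_\IR$-space. It also shows that for $\e>0$ the open set $\{\sigma>\e\}$ contains no sequence converging to $y_0$. If $Y$ is $\kappa$-Fr\'echet--Urysohn, then $y_0$ is not in the closure of this set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:Cp}]
(i)$\Rightarrow$(ii). Let $F_n$, $n\in\NN$, be disjoint finite sets, which we may assume nonempty. Define continuous functions on $C_p(X)$ by
\[
\phi_n(f)=\frac1n\min_{x\in F_n}|f(x)| .
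\]
A finite subset of $X$ misses some $F_n$, so every neighborhood of $0$ contains, for some $n$, a function equal to $n$ on $F_n$. By Lemma~\ref{l:null}, $(\phi_n)$ is not null. Hence there are a compact $C\subseteq C_p(X)$, an $\e>0$, an infinite $J\subseteq\NN$ and $f_n\in C$ such that $|f_n|>\e n$ on $F_n$ for $n\in J$. As $C$ is pointwise bounded, each point lies in only finitely many of the open sets $V_n=\{|f_n|>\e n\}$.

(ii)$\Rightarrow$(iii) (Sakai). By translation it suffices to consider an open set $U$ with $0\in\overline U$. Starting from $A_0=\emptyset$, choose $f_n\in U$ with $|f_n|<1/n$ on $A_{n-1}$, and then a finite $A_n\supseteq A_{n-1}$ such that every continuous function agreeing with $f_n$ on $A_n$ is in $U$. Let $J$ and $V_n$ be given by $(\kappa)$ for the sets $F_n=A_n\setminus A_{n-1}$. For $n\in J$ take a continuous $u_n\colon X\to\II$ equal to $1$ on $F_n$ and to $0$ off $V_n$, and put
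\[
b_n=\tfrac1n+u_n|f_n|,\qquad g_n=\max\{-b_n,\min\{f_n,b_n\}\}.
\]
Then $g_n=f_n$ on $A_n$, so $g_n\in U$. Also $|g_n|\le1/n$ off $V_n$, so $g_n\to0$ pointwise along $J$.

(iii)$\Rightarrow$(i) is part of Lemma~\ref{l:suff}.
\end{proof}

In the next proof, (i) is the Baire category argument of \cite[Proposition 2.5]{GGKZ}, carried out on a Cantor scheme. In (ii) we obtain $(\kappa)$ with $J=\NN$, which is also known \cite{KKL}.

\begin{proof}[Proof of Theorem~\ref{t:scat}]
(i) Let $X=\bigcap_{n\ge0}G_n$ with $G_n$ open in $\beta X$, and suppose that a nonempty $D\subseteq X$ has no isolated points. By Theorem~\ref{t:Cp} it is enough to show that $(\kappa)$ fails. Choose inductively open sets $O_s\subseteq\beta X$, $s\in2^{<\omega}$, each meeting $D$, such that $O_{s0}$ and $O_{s1}$ have disjoint closures contained in $O_s\cap G_{|s|}$. The compact set $\bigcap_n\bigcup_{|s|=n}\overline{O_s}$ lies in $X$ and meets every $\overline{O_s}$. By Zorn's lemma it has a minimal closed subset $M$ that meets every $\overline{O_s}$.

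Each $M\cap O_s$ is infinite, because $M$ meets $\overline{O_t}$ for all $t$ extending $s$. So there are disjoint finite sets $F_n\subseteq M$ such that $F_n$ meets $O_s$ whenever $|s|\le n$. By minimality, every nonempty open subset of $M$ contains some $M\cap O_s$, and therefore meets all but finitely many $F_n$. Now let $J$ be infinite and let $V_n\supseteq F_n$, $n\in J$, be open. For each $m$ the set $M\cap\bigcup_{n\in J,\,n\ge m}V_n$ is open and dense in $M$. By Baire's theorem some point lies in infinitely many $V_n$.

(ii) Again it is enough to verify $(\kappa)$. Let $r(x)$ be the Cantor--Bendixson rank of $x$, that is, the ordinal $\alpha$ for which $x$ is isolated in the $\alpha$th derived set of $X$. By regularity, $x$ has an open neighborhood $W_x$ whose closure contains no other point of rank at least $r(x)$. Given disjoint finite sets $F_n$, list their union without repetition as $x_1,x_2,\dots$ and put
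\[
O_k=W_{x_k}\setminus\bigcup\bigl\{\overline{W_{x_j}}: j<k,\ r(x_j)\le r(x_k)\bigr\}.
\]
This is an open neighborhood of $x_k$. If $j<k$ and $O_j$ meets $O_k$, then $r(x_j)>r(x_k)$. There is no infinite decreasing sequence of ordinals, so each point lies in only finitely many $O_k$. The sets $V_n=\bigcup\{O_k:x_k\in F_n\}$ are as required.
\end{proof}

\section{Ascoli spaces $C_k(X)$ and $C_k(X,\II)$}\label{s:Ck}

In this section $E$ is either $C_k(X)$ or $C_k(X,\II)$. Its topology is given by the seminorms $\|f\|_L=\sup_{x\in L}|f(x)|$, where $L\subseteq X$ is compact. For a nonempty compact $K\subseteq X$ and $x\in X$ let
\[
d_{x,K}(f)=\min_{y\in K}|f(x)-f(y)|,\qquad f\in E .
\]
This function vanishes at $0$. It is continuous on $E$, because
\begin{equation}\label{e:lip}
|d_{x,K}(f)-d_{x,K}(g)|\le2\|f-g\|_L\quad\text{whenever }K\cup\{x\}\subseteq L .
\end{equation}

In the next two statements, $K$ is a nonempty compact subset of $X$ with a base of neighborhoods $U_1\supseteq U_2\supseteq\cdots$, and $d_x$ stands for $d_{x,K}$. The lemma is the only estimate we need.

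\begin{lemma}\label{l:est}
For each compact $C\subseteq E$ and each $\e>0$ there is $N$ such that $d_x<\e$ on $C$ for all $x\in U_N$.
\end{lemma}

\begin{proof}
Otherwise there are $z_n\in U_n$ and $f_n\in C$ with $d_{z_n}(f_n)\ge\e$. Every neighborhood of $K$ contains all but finitely many $z_n$, so $L=K\cup\{z_n:n\in\NN\}$ is compact. Let $g\in C$ be a cluster point of $(f_n)$. For infinitely many $n$ we have $\|f_n-g\|_L<\e/4$, and then $d_{z_n}(g)>\e/2$ by \eqref{e:lip}. This is impossible, since $\{x:d_x(g)<\e/2\}$ is a neighborhood of $K$.
\end{proof}

\begin{proposition}\label{p:main}
If $E$ is Ascoli, then there is $n$ such that every countable subset of $U_n$ has compact closure in $X$.
\end{proposition}

\begin{proof}
Suppose not. For each $n$ choose a sequence $(x_{n,i})_{i\in\NN}$ in $U_n$ that lies in no compact subset of $X$, and a point $y_n\in U_n\setminus K$. Define
\[
\phi_{n,i}=\min\{d_{x_{n,i}},\ n\,d_{y_i}\},\qquad n,i\in\NN .
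\]

This family is null. Indeed, let $C\subseteq E$ be compact and $\e>0$. Let $N$ be given by Lemma~\ref{l:est} for $\e$, and $N'$ for $\e/N$. If $n\ge N$, then $\phi_{n,i}\le d_{x_{n,i}}<\e$ on $C$. If $n<N$ and $i\ge N'$, then $\phi_{n,i}\le n\,d_{y_i}<\e$ on $C$. Only finitely many pairs $(n,i)$ remain.

By Lemma~\ref{l:null} there are a compact $Z\supseteq K$ and $\delta>0$ such that
\begin{equation}\label{e:equi}
\phi_{n,i}(f)<1\quad\text{for all $n,i$ and all $f\in E$ with $\|f\|_Z<\delta$.}
\end{equation}
Fix $n>1/\delta$, and then $i$ with $x_{n,i}\notin Z$. Take continuous $g,h\colon X\to\II$ with
\[
g|_Z=0,\quad g(x_{n,i})=1,\qquad h|_K=0,\quad h(y_i)=1,
\]
and let $f=\max\{g,h/n\}\in E$. Then $\|f\|_Z\le1/n<\delta$. On the other hand, $f|_K=0$, $f(x_{n,i})=1$ and $f(y_i)\ge1/n$. Hence $\phi_{n,i}(f)=1$, contrary to \eqref{e:equi}.
\end{proof}

For the opposite direction of Theorem~\ref{t:Ck} we use, as in \cite{GGKZ}, a case of a theorem of Noble \cite{Nob2}. We include the short proof.

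\begin{lemma}\label{l:prod}
Every product $\prod_j(M_j,\rho_j)$ of metric spaces is a $k_\IR$-space.
\end{lemma}

\begin{proof}
Suppose that a real function $F$ is continuous on compact sets and discontinuous at $a$. Then for some $\e>0$ each basic neighborhood $W$ of $a$ contains a point $x$ of $B=\{z:|F(z)-F(a)|>\e\}$. The compact set $Q=\prod_j\{a_j,x_j\}$ lies in $W$, and $B\cap Q$ is nonempty and open in $Q$. So $B\cap W$ contains a point that differs from $a$ in only finitely many coordinates.

We can therefore choose such points $x^n\in B$ inductively, with $\rho_j(x^n_j,a_j)<1/n$ for every $j$ at which one of $x^1,\dots,x^{n-1}$ differs from $a$. Then $x^n\to a$, so $F$ is discontinuous on the compact set $\{a\}\cup\{x^n:n\in\NN\}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:Ck}]
(i)$\Rightarrow$(ii). Every locally compact paracompact space is a disjoint union of clopen Lindel\"of subspaces \cite[Theorem 5.1.27]{Eng}.

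(ii)$\Rightarrow$(iii),(v). Let $X=\bigoplus_jX_j$ as in (ii). A compact set meets only finitely many summands, so
\[
C_k(X)=\prod_jC_k(X_j)\quad\text{and}\quad C_k(X,\II)=\prod_jC_k(X_j,\II).
\]
Each $X_j$ is covered by the interiors of compact sets $L_1\subseteq L_2\subseteq\cdots$, and $\sum_m2^{-m}\min\{1,\|f-g\|_{L_m}\}$ is a complete compatible metric on both $C_k(X_j)$ and $C_k(X_j,\II)$. This proves the last sentence of the theorem, and Lemma~\ref{l:prod} gives (iii) and (v).

(iii)$\Rightarrow$(iv) and (v)$\Rightarrow$(vi) hold by Lemma~\ref{l:suff}.

(iv)$\Rightarrow$(i) and (vi)$\Rightarrow$(i). Let $x\in X$, and take a compact $K\ni x$ with a decreasing base of neighborhoods $(U_n)$. Let $n$ be given by Proposition~\ref{p:main}. A closed neighborhood of $x$ contained in $U_n$ is then countably compact. It is also paracompact, and every countably compact paracompact space is compact \cite[Theorem 5.1.20]{Eng}.
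\end{proof}

Theorem~\ref{t:Ck} is now proved. To obtain Theorem~\ref{t:nopara} we replace the last step by the following proposition. It extends the result of \cite{GGKZ2} that $C_k(\lambda)$ is not Ascoli for an ordinal $\lambda$ of uncountable cofinality, and our functions $\phi_\alpha$ play the role of the jumps between $\alpha$ and $\alpha+1$ used there.

\begin{proposition}\label{p:bounded}
Let $E$ be Ascoli and $B\subseteq X$. If every countable subset of $B$ has compact closure in $X$, then so does $B$.
\end{proposition}

\begin{proof}
Suppose that $\overline B$ is not compact. By transfinite recursion, as long as $Z_\alpha=\overline{\{x_\beta:\beta<\alpha\}}$ is compact, choose $x_\alpha\in B\setminus Z_\alpha$. The points are distinct, so we reach an ordinal $\gamma$ with $Z_\gamma$ not compact. Put $\phi_\alpha=d_{x_\alpha,Z_\alpha}$ for $0<\alpha<\gamma$.

This family is null. If not, there are a compact $C\subseteq E$, an $\e>0$, ordinals $\alpha_1<\alpha_2<\cdots$ and $f_k\in C$ with $\phi_{\alpha_k}(f_k)\ge\e$. In particular,
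\[
|f_k(x_{\alpha_k})-f_k(x_{\alpha_j})|\ge\e\quad\text{for }j<k .
\]
The closure $L$ of $\{x_{\alpha_k}:k\in\NN\}$ is compact. If $g\in C$ is a cluster point of $(f_k)$, then $\|f_k-g\|_L<\e/4$ for infinitely many $k$. For these $k$ the numbers $g(x_{\alpha_k})$ are pairwise more than $\e/2$ apart, although $g$ is bounded on $L$. This is a contradiction.

By Lemma~\ref{l:null} there is a compact $Z\ni x_0$ such that $\phi_\alpha(f)<1$ for all $\alpha$ and all $f\in E$ vanishing on $Z$. Since $Z_\gamma$ is not compact, some $x_\alpha$ lies outside $Z$. A continuous $f\colon X\to\II$ with $f(x_\alpha)=1$ that vanishes on $Z\cup Z_\alpha$ has $\phi_\alpha(f)=1$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:nopara}]
By Proposition~\ref{p:main}, each point of $X$ has a neighborhood whose countable subsets have compact closure. By Proposition~\ref{p:bounded}, the closure of this neighborhood is compact.
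\end{proof}

\end{document}
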